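\documentclass[a4paper,pra,reprint,twocolumn]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\gb}{\overline{g}}
\newcommand{\gam}{g_\mathrm{AM}}

\begin{document}

\title{Boundary of zero-momentum superfluidity and a phase-modulated superfluid in a $d$-wave interacting Bose gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Prompted by experiments on degenerate Bose gases near $d$-wave resonances, we minimize the mean-field energy of the two-channel model with no ansatz for the order parameters. Earlier work, based on single-harmonic trial states, concluded that the atoms always condense at zero momentum. We show that this holds only up to a sharp boundary. For a balanced atomic-molecular superfluid with resonant coupling $\gb$, the boundary is $\frac52m^2\gb^2n_A+2m\gb\sqrt{5n_M}=1$. Below it, and for sufficiently strong background repulsion, the uniform state is proved to be the minimum among all configurations with uniformly positive atomic gradient energy. Above it, a new superfluid with modulated phases and spontaneous currents appears. Matching upper and lower bounds show that the transition is of third order. We also locate a roton instability of the atomic superfluid, obtain the Bogoliubov modes that soften at both boundaries, and show that zero-point motion makes the molecular superfluid a uniaxial nematic.
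\end{abstract}

\maketitle

\section{Introduction}
Scattering resonances in high partial waves~\cite{chin} give cold molecules an orbital structure, and thereby allow superfluids that have no $s$-wave counterpart. For bosons, broad $d$-wave Feshbach resonances have been seen in a $^{85}$Rb-$^{87}$Rb mixture~\cite{cui}, and a degenerate gas has been prepared near a $d$-wave shape resonance~\cite{yao19}.

The momentum dependence of the atom-molecule coupling largely decides the form of the condensate. A $p$-wave coupling is linear in the relative momentum, overcomes the kinetic energy at long wavelengths, and makes the atoms condense at finite momentum~\cite{rc09,cr11}. A $d$-wave coupling~\cite{zzy} is quadratic and competes with the kinetic energy on equal terms. The critical temperature of a $d$-wave Bose gas was studied in Ref.~\cite{yqz}. The ground state was studied by Li, Pan and Liu~\cite{lpl}, who found atomic (ASF), molecular (MSF) and atomic-molecular (AMSF) superfluids, and concluded that the atomic condensate carries no momentum. Their analysis takes the molecular field to be uniform and the atomic fields to be of Fulde-Ferrell or Larkin-Ovchinnikov form~\cite{ff,lo}.

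In this paper we remove both assumptions. We find the exact boundary of the zero-momentum AMSF, for balanced and unbalanced mixtures, and prove that the uniform state is the mean-field ground state up to this boundary. Past it, the gas enters a fourth phase through a third-order transition. This phase-modulated superfluid (PMSF) cannot be seen with a uniform molecular field. It breaks the same symmetries as the phase crystals predicted at the surfaces of superconductors~\cite{holmvall}, but it occurs in the bulk and arises from a local coupling. Finally, we identify the soft modes in the Bogoliubov spectrum and settle the orbital order of the MSF, which was left degenerate in Ref.~\cite{lpl}.

\section{Model}
We use the model of Ref.~\cite{lpl}. Two species of atoms $\hat\psi_{1,2}$ of mass $m$ are coupled to five molecular states $\hat\phi_l$, $l=-2,\dots,2$. With $\hbar=1$,
\begin{equation}\label{H}
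\begin{split}
\mathcal H={}&\sum_{\sigma}\hat\psi_\sigma^\dagger\Big(-\frac{\nabla^2}{2m}-\mu_\sigma\Big)\hat\psi_\sigma
+\frac12\sum_{i,j}G_{ij}\hat n_i\hat n_j\\
&+\sum_l\hat\phi_l^\dagger\Big[-\frac{\nabla^2}{4m}+z\Big(\frac{\nabla^2}{4m}\Big)^2-\mu_M\Big]\hat\phi_l\\
&-\gb\sum_l(\hat\phi_l^\dagger y_l+\mathrm{h.c.}).
\end{split}
\end{equation}
By the product rule, the vertex of Refs.~\cite{zzy,lpl} can be written as
\begin{equation}\label{vertex}
y_l=\sum_{a,b}C^l_{ab}\Big[\partial_a\hat\psi_1\,\partial_b\hat\psi_2-\frac14\partial_a\partial_b(\hat\psi_1\hat\psi_2)\Big].
\end{equation}
The symmetric traceless matrices $C^l$ are fixed by $\hat{\mathbf k}\cdot C^l\hat{\mathbf k}=\sqrt{4\pi}Y_2^l(\hat{\mathbf k})$, so that $\tr(C^lC^{l'*})=\frac{15}2\delta_{ll'}$. The indices $i,j$ run over $1,2,M$, with $\hat n_\sigma=\hat\psi_\sigma^\dagger\hat\psi_\sigma$ and $\hat n_M=\sum_l\hat\phi_l^\dagger\hat\phi_l$. The background couplings are $G_{\sigma\sigma'}=\lambda_{\sigma\sigma'}$, $G_{\sigma M}=\gam$ and $G_{MM}=g_0$, and the detuning is $\nu=\mu_1+\mu_2-\mu_M$.

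We take $\gb,z>0$ and assume miscibility, i.e., the symmetric matrix $G$ has lowest eigenvalue $\kappa>0$. The mixture is called balanced if $\mu_1=\mu_2=\mu$ and $\lambda_{11}=\lambda_{22}$. In that case we put $\lambda=(\lambda_{11}+\lambda_{12})/2$. The atomic density is $n_A=n_1+n_2$.

\section{Mean-Field Theory}\label{sec:mf}
We replace the operators by smooth classical fields $\Psi_\sigma,\Phi_l$ that are periodic in a cubic box of arbitrary size. Spatial averages are denoted by $\langle\cdot\rangle$, and $\|F\|=\langle|F|^2\rangle^{1/2}$. The free energy density is $f=\langle\mathcal H\rangle$. No constant below depends on the box.

The potential $V=\frac12\sum G_{ij}n_in_j-\sum\mu_in_i$ has a unique minimum $f_0$ over $n_i\ge0$, at densities $\bar n_i$. These are the uniform phases of Ref.~\cite{lpl}. Expanding about them gives
\begin{equation}\label{V}
V-f_0=\sum_i\delta_in_i+\frac12\sum_{i,j}G_{ij}(n_i-\bar n_i)(n_j-\bar n_j),
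\end{equation}
where the gaps $\delta_i=\sum_jG_{ij}\bar n_j-\mu_i\ge0$ vanish for the condensed components. The question is whether gradients can bring $f$ below $f_0$.

It is convenient to use the dimensionless fields
\begin{equation}
u_\sigma=\sqrt{5/2}\,m\gb\,\Psi_\sigma,\qquad M=2m\gb\sum_l\Phi_lC^{l*}.
\end{equation}
For symmetric traceless matrices we use the norm $|M|^2=\frac23\tr M^\dagger M$. The amplitudes $x_\sigma=|u_\sigma|$ and $x_M=|M|$ are then given by
\begin{equation}\label{x}
x_\sigma^2=\tfrac52m^2\gb^2n_\sigma,\qquad x_M^2=20m^2\gb^2n_M,
\end{equation}
and $\bar x_i$ are their values at $\bar n_i$. The $l=0$ state is proportional to $T=\mathrm{diag}(-\frac12,-\frac12,1)$, with $|T|=1$.

In this section and in the supplementary, lengths are measured in units of $\sqrt{z/4m}$. Define the vectors $p_\sigma=4\nabla u_\sigma$ and $D=\dv M$, i.e., $D_a=\sum_b\partial_bM_{ab}$. Integrating the last term of Eq.~(\ref{vertex}) once by parts, we obtain
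\begin{align}
e&\equiv20zm^2\gb^2(f-f_0)\nonumber\\
&=\big\langle A-2L+|\nabla M|^2+|\nabla^2M|^2+W\big\rangle,\label{e}\\
A&=|p_1|^2+|p_2|^2-2\re(p_1\cdot M^*p_2),\\
L&=\re[D^*\cdot(u_2p_1+u_1p_2)],
\end{align}
with $W=20zm^2\gb^2(V-f_0)$. Equations~(\ref{V}) and (\ref{x}) and the Cauchy-Schwarz inequality give
\begin{equation}\label{W}
W\ge z\delta_Mx_M^2+R\Delta^2,\qquad R=\frac{z\kappa}{42m^2\gb^2},
\end{equation}
where $\Delta=\sum_i|x_i^2-\bar x_i^2|$. The number $R$ compares the background repulsion with the resonant coupling, and does not depend on the density.

One restriction on the fields is unavoidable. For $M=x_MT$ and $u_{1,2}=u_0e^{\pm iqr_3}$ we have $A=32u_0^2q^2(1-x_M)$. If $x_M>1$ this tends to $-\infty$ at large $q$, so the unrestricted model has no ground state for any $\gb>0$. In general, $A$ is positive definite exactly when the largest singular value $s=s(M)$ of $M$ is below one. We therefore fix any $s_0<1$ and admit all fields with
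\begin{equation}\label{class}
s(M(\mathbf r))\le s_0\quad\text{for all }\mathbf r.
\end{equation}
Note that $x_M/\sqrt2\le s\le\sqrt{3/2}\,x_M$, and that $s=x_M$ for $M\propto T$. The atomic fields are unrestricted, and so are all gradients. Stripes, droplets, vortex lattices and orbital textures are thus included. We assume $\bar x_M<s_0$ throughout, and denote by $f_\mathrm{gs}$ the infimum of $f$ over admissible fields and boxes.

If $M$ is uniform, then $D=0$ and $e\ge0$. Any gain in energy must therefore come from $L$, which couples the atomic flow to the divergence of the molecular order. This term resembles the flexoelectric coupling of a nematic liquid crystal~\cite{meyer}. To bound it, we use $|p_1\cdot M^*p_2|\le s|p_1||p_2|$ and minimize over $|p_1|$ and $|p_2|$:
\begin{gather}
A-2L\ge-\Gamma(x_1,x_2,s)|D|^2,\label{pointwise}\\
\Gamma(x_1,x_2,t)=\frac{x_1^2+x_2^2+2tx_1x_2}{1-t^2}\le\frac{x_1^2+x_2^2}{1-|t|}.\label{Gamma}
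\end{gather}
The phase diagram will be governed by
\begin{equation}
\bar\Gamma=\Gamma(\bar x_1,\bar x_2,\bar x_M),\qquad\tau=\bar\Gamma-1.
\end{equation}
With $Z=\|\nabla^2M\|$ and $(t)_+=\max(t,0)$, every admissible field also satisfies (see supplementary)
\begin{gather}
\|D\|\le\|\nabla M\|,\qquad|D|^2\le3|\nabla M|^2,\label{I1}\\
\langle\Delta|\nabla M|^2\rangle\le3\sqrt2\,Z\|\Delta\|,\label{I2}\\
\langle(x_M-\bar x_M)_+|\nabla M|^2\rangle\le Z\|\Delta\|.\label{I3}
\end{gather}

Equations~(\ref{pointwise})--(\ref{I1}) already cover the dilute gas, for any $R$. They show that $f\ge f_0$ for every configuration in which $\frac52m^2\gb^2n_A+m\gb\sqrt{30n_M}<1$ at each point. We now drop this condition on the local densities and treat the three phases in turn.

\subsection{Atomic Superfluid Phase}
In the ASF, $\bar x_M=0$ and $\bar\Gamma=\frac52m^2\gb^2\bar n_A$. Equation~(\ref{Gamma}) gives $\Gamma(x_1,x_2,s)\le\bar\Gamma+(\bar\Gamma s+\Delta)/(1-s_0)$. By Eqs.~(\ref{I1})--(\ref{I3}), $\langle s|D|^2\rangle\le4Z\|\Delta\|$ and $\langle\Delta|D|^2\rangle\le13Z\|\Delta\|$. We insert these bounds in Eq.~(\ref{e}) and minimize over $\|\Delta\|$. In terms of the Fourier coefficients of $M$,
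\begin{gather}
e\ge\sum_{\mathbf q}\big[z\delta_M-\tau q^2+(1-\eta)q^4\big]|M_{\mathbf q}|^2,\\
\eta=\frac{(4\bar\Gamma+13)^2}{4(1-s_0)^2R}.
\end{gather}
Suppose that $\eta<1$ and that
\begin{equation}\label{ASFstable}
\tau\le0\qquad\text{or}\qquad\delta_M>\frac{\tau^2}{4z(1-\eta)}.
\end{equation}
Then $e\le0$ forces $M$ to be uniform. In that case $e=\langle A+W\rangle$, so the uniform ASF is the only ground state.

Conversely, let both species be condensed. Take $M=-ivT$ with $v=v_0\sin qr_3$, together with $u_1=\bar x_1e^{-i\bar x_2v/4\bar x_1}$ and $u_2=\bar x_2e^{-i\bar x_1v/4\bar x_2}$. Then $e=\frac12v_0^2(z\delta_M-\tau q^2+q^4)+O(v_0^3)$. The ASF is therefore unstable at $q^2=\tau/2$ when
\begin{equation}\label{ASFunstable}
\tau>0\qquad\text{and}\qquad\delta_M<\frac{\tau^2}{4z}.
\end{equation}
For $\tau>0$ it thus ends before the molecular gap closes. Equations~(\ref{ASFstable}) and (\ref{ASFunstable}) locate the boundary with a relative error of order $1/R$.

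\subsection{Molecular Superfluid Phase}
Suppose that $\bar x_1^2+\bar x_2^2\le1-s_0$. This covers the MSF and the adjacent part of the AMSF. Then $\Gamma(x_1,x_2,s)\le1+\Delta/(1-s_0)$, and
\begin{equation}\label{MSF}
e\ge Z^2+R\|\Delta\|^2-\frac{13}{1-s_0}Z\|\Delta\|.
\end{equation}
For $R\ge43/(1-s_0)^2$ the right-hand side is positive definite, and all ground states are again uniform.

\subsection{Atomic-Molecular Superfluid}
Now let all three components be condensed. Our main result is as follows. \emph{There is a finite $R_0$, depending only on $s_0$, $\bar x_1$ and $\bar x_2$, such that for $R>R_0$ the zero-momentum AMSF is a ground state if and only if $\tau\le0$, that is,}
\begin{equation}\label{criterion}
\bar x_1^2+\bar x_2^2+\bar x_M^2+2\bar x_1\bar x_2\bar x_M\le1.
\end{equation}
\emph{When this holds, every ground state is uniform. When it fails, $f_\mathrm{gs}<f_0$ for every $R$.} The boundary itself depends on neither $z$ nor $s_0$.

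For the lower bound, Eq.~(\ref{pointwise}) is not sufficient, because $s$ can exceed $x_M$ for complex $M$. One has to separate phase gradients from amplitude gradients and control the latter with the repulsion. This is done in the supplementary and gives, for $R>R_0$,
\begin{equation}\label{lower}
e\ge c\,\mathcal E-\tau\|D\|^2.
\end{equation}
Here $c>0$, and $\mathcal E\ge0$ vanishes only for uniform fields with densities $\bar n_i$. This proves the claim for $\tau\le0$.

For $\tau>0$ we exhibit a better state. It has the same constant densities as the AMSF, so $W=0$, and we omit the bars. Let
\begin{equation}\label{trial}
\begin{gathered}
M=-x_Me^{i\vartheta}T,\qquad u_\sigma=x_\sigma e^{-i\xi_\sigma x_M\vartheta/4x_\sigma},\\
\xi_1=\frac{x_2+x_Mx_1}{1-x_M^2},\qquad\xi_2=\frac{x_1+x_Mx_2}{1-x_M^2},
\end{gathered}
\end{equation}
with $\vartheta=\vartheta_0\sin qr_3$. The phase of $-M$ relative to $u_1u_2$ is $\beta\vartheta$, where $\beta=1+\frac14x_M(\xi_1/x_1+\xi_2/x_2)$. Substitution gives
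\begin{align*}
A&=x_M^2\vartheta'^2(\xi_1^2+\xi_2^2-2x_M\xi_1\xi_2\cos\beta\vartheta),\\
L&=x_M^2\vartheta'^2(x_2\xi_1+x_1\xi_2)\cos\beta\vartheta.
\end{align*}
The coefficients obey $\xi_1^2+\xi_2^2-2x_M\xi_1\xi_2=x_2\xi_1+x_1\xi_2=\Gamma$. Using $2(1-\cos\beta\vartheta)\le\beta^2\vartheta^2$ and putting $K=\beta^2(\Gamma+x_M\xi_1\xi_2)$, we find
\begin{equation}
\begin{split}
e&\le x_M^2\big\langle(K\vartheta^2-\tau)\vartheta'^2+\vartheta''^2+\vartheta'^4\big\rangle\\
&=\tfrac12x_M^2\vartheta_0^2q^2\big(-\tau+\tfrac14K\vartheta_0^2+q^2+\tfrac34\vartheta_0^2q^2\big).
\end{split}
\end{equation}
The choice $q^2=\tau/3$, $\vartheta_0^2=4\tau/3K$ yields
\begin{equation}\label{upper}
f_\mathrm{gs}-f_0\le-\frac{2\bar n_M}{27zK}\,\tau^3\Big(1-\frac\tau K\Big).
\end{equation}
This is negative for every $\tau>0$, since $K>\Gamma>\tau$.

For a balanced mixture, put $\gamma=\frac52m^2\gb^2\bar n_A$. Then $\bar\Gamma=\gamma/(1-\bar x_M)$, and Eq.~(\ref{criterion}) becomes $\gamma+\bar x_M\le1$. In terms of the total density $n=\bar n_A+2\bar n_M$ it reads
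\begin{equation}\label{balanced}
\sqrt n+\sqrt{2\bar n_M}\le\frac{\sqrt{2/5}}{m\gb}.
\end{equation}
In this case a single $R_0(s_0)$ serves for the whole region $\bar\Gamma\le2$. Indeed, $R_0$ is bounded on compact sets of $\bar x_\sigma>0$, and Eq.~(\ref{MSF}) covers small $\bar x_\sigma$.

The boundary can also be expressed as a detuning. In the AMSF, $\lambda\bar n_A+\gam\bar n_M=\mu$ and $(g_0-\gam^2/\lambda)\bar n_M=\nu_2-\nu$, where $\nu_2=(2-\gam/\lambda)\mu$ is the ASF-AMSF boundary of Ref.~\cite{lpl}. Hence $\gamma=\gamma_0-\gamma_1\bar x_M^2$, with $\gamma_0=5m^2\gb^2\mu/2\lambda$ and $\gamma_1=\gam/8\lambda$. For $\max(0,\gamma_1)<\gamma_0<1$ the uniform AMSF ends at
\begin{equation}
\begin{gathered}
\nu_3=\nu_2-\Big(g_0-\frac{\gam^2}\lambda\Big)\frac{x_c^2}{20m^2\gb^2},\\
x_c=\frac{2(1-\gamma_0)}{1+\sqrt{1-4\gamma_1(1-\gamma_0)}},
\end{gathered}
\end{equation}
where $x_c<1$ and $s_0$ is chosen above $x_c$. At $\gamma_0=1$ this line meets $\nu_2$ and the instability line (\ref{ASFunstable}) in a Lifshitz point~\cite{hls}. Table~\ref{tab} collects the results.

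\begin{table*}
\begin{tabular}{|c|c|c|}
\hline
uniform phase & it is the ground state if & a modulated state is lower if\\
\hline
ASF & $\gamma\le1$, or $\nu-\nu_2>(\gamma-1)^2/[4z(1-\eta)]$ & $\gamma>1$ and $\nu-\nu_2<(\gamma-1)^2/4z$\\
\hline
AMSF & $\gamma+\bar x_M\le1$ & $\gamma+\bar x_M>1$\\
\hline
MSF & always & never\\
\hline
\end{tabular}
\caption{Ground states of a balanced mixture among all fields obeying Eq.~(\ref{class}). Here $\gamma=\frac52m^2\gb^2\bar n_A$ and $\bar x_M=2m\gb\sqrt{5\bar n_M}<s_0$. The statements that a uniform state is lowest require $R$ to be large, as specified in the text. The two instabilities occur for every $R$.}\label{tab}
\end{table*}

\subsection{Phase-Modulated Superfluid}
In the state (\ref{trial}), atoms and molecules flow against each other, and the flow reverses every half period. The atomic condensates have components at multiples of the momentum $\sqrt{4m\tau/3z}$. We do not claim that this profile is the exact minimizer. Its scaling and its broken symmetries are, however, shared by all states of low energy.

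To be precise, fix a point of the boundary (\ref{criterion}) with all $\bar x_i>0$, and let $R>R_0$. Write $F\asymp F'$ if $F/F'$ stays between two positive constants near this point. We show in the supplementary that, for small $\tau>0$,
\begin{equation}\label{third}
f_0-f_\mathrm{gs}\asymp\tau^3.
\end{equation}
Since $f_0$ is smooth across the boundary, the transition is of third order. Furthermore, every admissible state that gains at least half of the energy in Eq.~(\ref{upper}) satisfies
\begin{equation}\label{structure}
\frac{\|\nabla^2M\|}{\|\nabla M\|}\asymp\sqrt\tau,\qquad
\|\nabla M\|\asymp\|\nabla u_\sigma\|\asymp\tau.
\end{equation}
The first ratio measures the wave number of the modulation. Each atomic species carries local currents, $\|\im(u_\sigma^*\nabla u_\sigma)\|\ge c\tau$, and the tensor
\begin{equation}\label{Y}
Y=\im(Mu_1^*u_2^*)/|u_1u_2|
\end{equation}
varies in space. This tensor is invariant under both $U(1)$ symmetries and odd under time reversal. The PMSF therefore breaks translation and time-reversal symmetry, in a way that no phase rotation can undo.

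\section{Low Energy Excitations}
The Bogoliubov spectrum gives an independent check of these boundaries. We return to physical units, take a balanced mixture, and omit the bars. Let $\epsilon_k=k^2/2m$ and $\omega_k=\delta_M+\epsilon_k/2+z\epsilon_k^2/4$.

Suppose first that the atoms are condensed, with $\Psi_\sigma=\sqrt{n_A/2}$ and $M$ real. Put $t=\hat{\mathbf k}\cdot M\hat{\mathbf k}/x_M\in[-1,1]$ and $t'=\sqrt{1-t^2}$. Let $\hat a_\pm=(\hat a_1\pm\hat a_2)/\sqrt2$ be the atomic fluctuations. To second order, the resonant term of Eq.~(\ref{H}) is
\begin{equation}
-\sum_{\mathbf k}\big(x_Mt\,\epsilon_k\,\hat a_{1,\mathbf k}\hat a_{2,-\mathbf k}+\alpha_k\hat b_{L,\mathbf k}^\dagger\hat a_{+,\mathbf k}+\mathrm{h.c.}\big),
\end{equation}
with $\alpha_k=\sqrt{\gamma/2}\,\epsilon_k$. Here $\hat b_L$ is the molecule with zero angular momentum along $\mathbf k$. It decomposes as $\hat b_L=t\hat b_\parallel+t'\hat b_\perp$, along and orthogonal to the condensate. The other three molecular modes have energy $\omega_k$, and $\hat a_-$ decouples with
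\begin{equation}\label{spin}
E_s^2=\epsilon_k(1-x_Mt)\big[\epsilon_k(1+x_Mt)+(\lambda_{11}-\lambda_{12})n_A\big].
\end{equation}
For $(\hat a_+,\hat b_\parallel,\hat b_\perp)$, the energy is a sum of quadratic forms in the imaginary and real parts of the fields, with matrices
\begin{align}
h_I&=\begin{pmatrix}\epsilon_k(1+x_Mt)&-\alpha_kt&-\alpha_kt'\\-\alpha_kt&\omega_k&0\\-\alpha_kt'&0&\omega_k\end{pmatrix},\\
h_R&=h_I+2\begin{pmatrix}\lambda n_A-x_Mt\epsilon_k&\gam\sqrt{n_An_M}&0\\\gam\sqrt{n_An_M}&g_0n_M&0\\0&0&0\end{pmatrix}.
\end{align}
The remaining squared energies are the eigenvalues of $h_Rh_I$.

\subsection{Atomic Superfluid}
Here $n_M=0$ and we may set $t=1$. Four molecular modes have energy $\omega_k$. The fifth mixes with the density phonon:
\begin{align}
E_\pm^2&=\tfrac12\big(S_k\pm\sqrt{S_k^2-4P_k}\big),\\
S_k&=\epsilon_k(\epsilon_k+2\lambda n_A)+\omega_k^2+2\alpha_k^2,\nonumber\\
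P_k&=\big[(\epsilon_k+2\lambda n_A)\omega_k-\alpha_k^2\big]\,\epsilon_k\,(\omega_k-\gamma\epsilon_k/2).\nonumber
\end{align}
For $\gamma>1$, the last factor has its minimum $\delta_M-\tau^2/4z$ at $k=\sqrt{2m\tau/z}$. The lower branch thus develops a roton, which reaches zero energy exactly at the threshold (\ref{ASFunstable}).

\subsection{Molecular Superfluid}
In the MSF the atomic and molecular fluctuations separate. The molecular spectrum does not depend on the orientation of $M$. For any complex $M$, the atomic spectrum is~\cite{lpl}
\begin{equation}\label{EMSF}
E_{\mathbf k}=\sqrt{(\epsilon_k+\delta_1)^2-\epsilon_k^2\,|\hat{\mathbf k}\cdot M\hat{\mathbf k}|^2}.
\end{equation}
For $x_M<1$ it is gapped with its minimum at $k=0$, in agreement with Table~\ref{tab}.

The $SU(5)$ degeneracy of the mean-field energy is not a symmetry of Eq.~(\ref{H}), and the zero-point energy $\sum_{\mathbf k}(E_{\mathbf k}-\epsilon_k-\delta_1)$ lifts it. This is order by disorder, as known for spin-2 condensates~\cite{song,turner}. We show in the supplementary that the contribution of each shell $|\mathbf k|=k>0$ is smallest exactly when $M=x_MT$, up to a rotation and a phase. Within Bogoliubov theory the MSF is therefore a uniaxial nematic, for every $0<x_M<1$ and every isotropic cutoff.

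\subsection{Atomic-Molecular Superfluid}
Now $\delta_M=0$. For $\gamma+x_M<1$ the Schur complement $\epsilon_k(1\pm x_Mt)-\alpha_k^2/\omega_k$ is positive, so $h_I$ and $h_R$ are positive for all $\mathbf k\neq0$. At small $k$, their upper $2\times2$ blocks give two phonons $E=c_\pm k$, with
\begin{align}
m(c_+^2+c_-^2)&=\lambda n_A+\tfrac12g_0n_M+(\lambda-\tfrac12\gam)n_Ax_Mt,\nonumber\\
2m^2c_+^2c_-^2&=(\lambda g_0-\gam^2)n_An_M(1+x_Mt-\gamma t^2).\label{sound}
\end{align}
Dividing $\det h_R\det h_I$ by $c_+^2c_-^2k^4$ gives the third mode,
\begin{equation}\label{quad}
E_\perp=\frac{k^2}{4m}\sqrt{\frac{1+x_Mt-\gamma}{1+x_Mt-\gamma t^2}}.
\end{equation}
For $M=-x_MT$ and $\mathbf k$ along the axis, $t=-1$. The velocity $c_-$ then vanishes at $\gamma+x_M=1$, which is the boundary (\ref{balanced}).

At $t=1$ and small $k$, Eq.~(\ref{spin}) agrees with the out-of-phase mode of Ref.~\cite{lpl}. That mode would soften only at $x_M=1$, after the PMSF has set in. Equations~(\ref{sound}) and (\ref{quad}) replace the corresponding $\gb$-independent branches given there. We note that Ref.~\cite{lpl} expands about $M=+x_MT$. This state has $t\ge-\frac12$ and no soft phonon at the boundary, although it is degenerate with one that does.

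\section{Conclusion}
We have determined, without an ansatz, where a $d$-wave interacting Bose gas condenses at zero momentum. The uniform AMSF is the ground state exactly in the region (\ref{criterion}). It then gives way, through a third-order transition, to a superfluid with modulated phases and spontaneous currents. A dense ASF is instead destabilized by a roton. In a balanced mixture these instabilities require $n>1/(10m^2\gb^2)$, so for dilute gases our bounds confirm the picture of Ref.~\cite{lpl}.

The ground-state results are statements about the mean-field energy on the class (\ref{class}). Their lower bounds need large $R$, and we have not optimized the constants. Some condition on $R$ is necessary (see supplementary). The exact profile of the PMSF, its form far from the boundary, and the effect of fluctuations on the transition remain open.

\section{Supplementary}

\subsection{Gradient Inequalities}
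If a real symmetric traceless matrix $X$ has an eigenvalue $t$, the other two sum to $-t$. Hence $\tr X^2\ge\frac32t^2$, that is, $s(X)\le|X|$. Applying this to the real and imaginary parts of $M$ gives $|M\hat{\mathbf q}|\le|M|$ for every real unit vector $\hat{\mathbf q}$. Used for each Fourier mode, this proves the first inequality in Eq.~(\ref{I1}), which is familiar from Landau-de Gennes theory~\cite{longa}. Used for each of the three terms of $D$, it proves the second.

Equation~(\ref{I2}) follows from a Gagliardo-Nirenberg inequality~\cite{nirenberg}. Integration by parts and $|M|\le\sqrt2$ give
\begin{equation*}
\langle|\nabla M|^4\rangle\le\sqrt2\,\big\langle|\nabla M|^2(|\nabla^2M|+2|\nabla\nabla M|)\big\rangle,
\end{equation*}
where $\nabla\nabla M$ is the full array of second derivatives. For periodic fields $\|\nabla\nabla M\|=Z$. Thus $\langle|\nabla M|^4\rangle^{1/2}\le3\sqrt2Z$, and Cauchy-Schwarz gives Eq.~(\ref{I2}).

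Finally, let $F=(x_M-\bar x_M)_+$. Since $F$ is a nondecreasing function of $x_M$, integration by parts gives
\begin{equation*}
\begin{split}
\langle F|\nabla M|^2\rangle&\le\langle Fx_M|\nabla^2M|\rangle-\langle x_M\nabla F\cdot\nabla x_M\rangle\\
&\le\langle Fx_M|\nabla^2M|\rangle.
\end{split}
\end{equation*}
As $Fx_M\le\Delta$, this proves Eq.~(\ref{I3}).

\subsection{Lower Bound in the AMSF}
In this subsection $c$ and $C$ denote positive constants that depend only on $s_0,\bar x_1,\bar x_2$, locally uniformly for $\bar x_\sigma>0$. Let $\Omega$ be the set of points where $\frac12<x_\sigma/\bar x_\sigma<2$ for both species. Choose a smooth function $0\le\zeta\le1$ of the two ratios $x_\sigma/\bar x_\sigma$, with compact support in this range and equal to one near $(1,1)$.

On $\Omega$ we write locally $u_\sigma=x_\sigma e^{i\theta_\sigma}$ and $\Theta=\theta_1+\theta_2$, and separate real and imaginary parts:
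\begin{equation*}
\begin{gathered}
p_\sigma=e^{i\theta_\sigma}(a_\sigma+iv_\sigma),\\
e^{-i\Theta}M=X+iY,\qquad e^{-i\Theta}D=\rho+ij.
\end{gathered}
\end{equation*}
Here $a_\sigma=4\nabla x_\sigma$ and $v_\sigma=4x_\sigma\nabla\theta_\sigma$. All these real quantities are single valued, even when vortices are present. In terms of them,
\begin{align*}
A={}&\textstyle\sum_\sigma(|a_\sigma|^2+|v_\sigma|^2)-2a_1\cdot Xa_2+2v_1\cdot Xv_2\\
&-2a_1\cdot Yv_2-2a_2\cdot Yv_1,\\
L={}&\rho\cdot(x_2a_1+x_1a_2)+j\cdot(x_2v_1+x_1v_2).
\end{align*}
For $a_\sigma=0$, the form $A-2L$ is minimized by $v_\sigma=w_\sigma$, where $w_1+Xw_2=x_2j$ and $w_2+Xw_1=x_1j$. Since $s(X)\le s_0<1$, the solution is
\begin{equation}\label{w}
w_1=\frac{x_2-x_1X}{1-X^2}\,j,\qquad w_2=\frac{x_1-x_2X}{1-X^2}\,j.
\end{equation}
Define $\tilde p_\sigma=p_\sigma-i\zeta e^{i\theta_\sigma}w_\sigma$, and let $\tilde A$ be $A$ evaluated at $\tilde p$. Completing the square gives the identity
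\begin{equation}\label{identity}
\begin{split}
A-2L={}&\tilde A-\zeta^2\,j\cdot\Gamma(x_1,x_2,-X)\,j\\
&-2(1-\zeta)L-2\zeta(a_1\cdot F_1+a_2\cdot F_2),
\end{split}
\end{equation}
where $F_1=x_2\rho+Yw_2$ and $F_2=x_1\rho+Yw_1$. It holds trivially outside $\Omega$. The first term obeys $\tilde A\ge(1-s_0)|\tilde p|^2$, with $|\tilde p|^2=\sum_\sigma|\tilde p_\sigma|^2$. We also have $|p|\le|\tilde p|+C|\nabla M|$. We estimate the other three terms in turn.

For the second term, put $\hat x=\max\{\bar x_M,\min(x_M,s_0)\}$. The eigenvalues of $X$ lie in $[-\hat x,\hat x]$, and $0\le\hat x-\bar x_M\le(x_M-\bar x_M)_+$. The function
\begin{equation*}
\Gamma(x_1,x_2,t)=\frac{(x_1+x_2)^2}{2(1-t)}+\frac{(x_1-x_2)^2}{2(1+t)}
\end{equation*}
is convex in $t$. It therefore lies below its chord over $[-\hat x,\hat x]$, whose slope is $2x_1x_2/(1-\hat x^2)$. This gives the matrix inequality
\begin{equation*}
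\Gamma(x_1,x_2,-X)\le\Gamma(x_1,x_2,\hat x)-2x_1x_2(\hat x+X).
\end{equation*}
On $\Omega$, moreover, $\Gamma(x_1,x_2,\hat x)\le\bar\Gamma+C\Delta+C(x_M-\bar x_M)_+$.

For the third term, note that $\Delta\ge c$ and $x_1+x_2\le C\sqrt\Delta$ wherever $\zeta\ne1$. Hence
\begin{equation*}
(1-\zeta)|L|\le C\big(\sqrt\Delta\,|\nabla M||\tilde p|+\Delta|\nabla M|^2\big).
\end{equation*}

The fourth term contains the amplitude gradients, which we remove by an integration by parts:
\begin{equation*}
\langle\zeta a_\sigma\cdot F_\sigma\rangle=-4\langle(x_\sigma-\bar x_\sigma)\nabla\cdot(\zeta F_\sigma)\rangle.
\end{equation*}
The vector $\zeta F_\sigma$ is real-linear in $D$. Its coefficients are smooth functions of $(u_1,u_2,M)$ on a compact set. So its divergence is at most $C(|\nabla\nabla M|+|\nabla M|^2+|\nabla M||\tilde p|)$. On $\Omega$ we have $|x_\sigma-\bar x_\sigma|\le C\min(\Delta,\sqrt\Delta)$. Therefore
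\begin{equation*}
|\langle\zeta a_\sigma\cdot F_\sigma\rangle|\le C\big\langle\Delta|\nabla\nabla M|+\Delta|\nabla M|^2+\sqrt\Delta\,|\nabla M||\tilde p|\big\rangle.
\end{equation*}

The terms containing $\sqrt\Delta\,|\nabla M||\tilde p|$ add up to at most $\frac12(1-s_0)|\tilde p|^2+C\Delta|\nabla M|^2$. By Eqs.~(\ref{I1})--(\ref{I3}), all remaining errors have a total average of at most $C_0Z\|\Delta\|$, for a constant $C_0$ of the same kind as $C$. Define $J=\zeta j$ and
\begin{equation}\label{Q}
\mathcal Q=|\tilde p|^2+(|D|^2-|J|^2)+J\cdot(\hat x+X)J,
\end{equation}
which is a sum of three nonnegative terms. We have shown that
\begin{equation*}
\begin{split}
e\ge{}&c\langle\mathcal Q\rangle+\|\nabla M\|^2-\bar\Gamma\|D\|^2\\
&+Z^2+R\|\Delta\|^2-C_0Z\|\Delta\|.
\end{split}
\end{equation*}
For $R>R_0=C_0^2/4$ the second line is positive definite. This proves Eq.~(\ref{lower}), with a constant that now also depends on $R$, and with
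\begin{equation}\label{E}
\mathcal E=\langle\mathcal Q\rangle+\big(\|\nabla M\|^2-\|D\|^2\big)+Z^2+\|\Delta\|^2.
\end{equation}
If $\mathcal E=0$, then $\Delta=0$, $M$ is uniform and $p=\tilde p=0$, as claimed.

The condition on $R$ cannot be dropped. In a balanced mixture with $s_0\ge\frac23$, use the state (\ref{trial}) with $x_M=\frac23$ and $x_1=x_2=x\to\infty$, so that $\Gamma=6x^2$ and $K=8\Gamma$. Its gradient energy is at most $-\frac7{54}x^4+O(x^2)$, while $W=(32z\lambda/5m^2\gb^2)x^4+O(x^2)$. For $z\lambda<m^2\gb^2/50$ the energy is thus unbounded below, even within the class (\ref{class}).

\subsection{Energy Gain near the Boundary}
We now take $R>R_0$ and allow the constants to depend on $R$. The aim is to prove that, for some $h_0>0$,
\begin{equation}\label{interp}
\|D\|^2\le C_1\big(hZ+h^{-2}\mathcal E\big)\qquad\text{for }0<h\le h_0.
\end{equation}
The reason is that a current makes the tensor $Y$ wind, while the energy gain is lost once $Y$ is large.

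We begin with the second of these facts. On $\Omega$,
\begin{equation*}
|Y|^2\le x_M^2-s(X)^2\le\Delta+2[\hat x-s(X)].
\end{equation*}
Hence $|Y|^2|J|^2\le\Delta|D|^2+2\mathcal Q$, and Eq.~(\ref{I2}) gives
\begin{equation}\label{YJ}
\langle|Y|^2|J|^2\rangle\le C\mathcal E.
\end{equation}

Next, $0\le\hat x+X\le2$ implies $|(\hat x+X)J|^2\le2\mathcal Q$. When acting on $J$, a Lipschitz function of $X$ may therefore be replaced by its value at $-\hat x$, with an error $O(\sqrt{\mathcal Q})$. Since $v_\sigma=\zeta w_\sigma+O(|\tilde p|)$, Eq.~(\ref{w}) yields
\begin{equation}\label{vJ}
v_\sigma=\hat\xi_\sigma J+O(\sqrt{\mathcal Q})\qquad\text{on }\Omega.
\end{equation}
Here $\hat\xi_\sigma\ge c$ is the coefficient $\xi_\sigma$ of Eq.~(\ref{trial}) evaluated at $(x_1,x_2,\hat x)$. Differentiating $e^{-i\Theta}M$ gives $\dv Y=j-X\nabla\Theta$. We also have $\nabla\Theta=\sum_\sigma v_\sigma/4x_\sigma$ and $|j-J|^2\le\mathcal Q$. It follows that
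\begin{equation}\label{divY}
\dv Y=\Big(1+\hat x\sum_\sigma\frac{\hat\xi_\sigma}{4x_\sigma}\Big)J+O(\sqrt{\mathcal Q}),
\end{equation}
and hence $J\cdot\dv Y\ge\frac12|J|^2-C\mathcal Q$.

Now truncate $Y$ by setting $Y_h=Y\min(1,h/|Y|)$. Let $N=|\nabla M|+|\tilde p|$, so that $\|N\|^2\le2\|D\|^2+2\mathcal E$. On $\Omega$ we have $|\nabla Y_h|\le|\nabla Y|\le CN$ and $|\nabla J|\le C(|\nabla\nabla M|+N^2)$. The field $J$ has compact support in $\Omega$ and $|Y_h|\le h$, so integration by parts gives
\begin{equation*}
\langle J\cdot\dv Y_h\rangle\le Ch(Z+\|N\|^2).
\end{equation*}
The difference $Y-Y_h$ vanishes unless $|Y|>h$. By Eq.~(\ref{YJ}),
\begin{equation*}
\langle J\cdot\dv(Y-Y_h)\rangle\le\frac Ch\langle|Y||J|N\rangle\le\frac Ch\sqrt{\mathcal E}\,\|N\|.
\end{equation*}
Together with $\|D\|^2\le\|J\|^2+\mathcal E$, these estimates give
\begin{equation*}
\|D\|^2\le C\big(\mathcal E+hZ+h\|N\|^2+h^{-1}\sqrt{\mathcal E}\,\|N\|\big).
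\end{equation*}
The last contribution is at most $\frac18\|N\|^2+Ch^{-2}\mathcal E$. For small $h$, the multiples of $\|D\|^2$ on the right can be absorbed on the left. This proves Eq.~(\ref{interp}).

Insert Eq.~(\ref{interp}) in Eq.~(\ref{lower}) and choose $h^2=2C_1\tau/c$, which is allowed for small $\tau$. Since $Z^2\le\mathcal E$,
\begin{equation}\label{final}
e\ge\tfrac12c\,\mathcal E-C\tau^{3/2}Z\ge-C'\tau^3.
\end{equation}
With Eq.~(\ref{upper}), this proves Eq.~(\ref{third}).

Finally, consider any state with $e\le-c'\tau^3$, for a fixed $c'>0$. Equation~(\ref{final}) requires $Z\ge c\tau^{3/2}$ and $\mathcal E\le C\tau^3$, so $Z\asymp\tau^{3/2}$. Equation~(\ref{lower}) gives $\|D\|^2\ge c'\tau^2$, and Eq.~(\ref{interp}) gives $\|D\|^2\le C\tau^2$. By Eqs.~(\ref{Q}) and (\ref{E}), $\|\nabla M\|^2$ and $\|J\|^2$ differ from $\|D\|^2$ by $O(\tau^3)$. Equation~(\ref{vJ}) then bounds the atomic currents $x_\sigma v_\sigma/4$, and also $\nabla u_\sigma$, from below by $c\tau$ in norm. In the other direction, $\|p\|\le\|\tilde p\|+C\|J\|\le C\tau$. This proves Eq.~(\ref{structure}). Equation~(\ref{divY}) shows in the same way that $\dv Y$ cannot vanish identically.

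\subsection{Orientation of the Molecular Condensate}
Expand Eq.~(\ref{EMSF}) in powers of $|\hat{\mathbf k}\cdot M\hat{\mathbf k}|^2$. The series converges for $x_M<1$, and every coefficient after the constant term is negative. Let $I_n(M)$ be the angular average of $|\hat{\mathbf k}\cdot M\hat{\mathbf k}|^{2n}$ for $|M|=1$. It suffices to show that $T$ maximizes all $I_n$, and that only its rotations and phase multiples do so.

Write $M=X\cos\varphi+iX'\sin\varphi$ with real $X,X'$ of unit norm. Then $|\hat{\mathbf k}\cdot M\hat{\mathbf k}|^2$ is a convex combination of $(\hat{\mathbf k}\cdot X\hat{\mathbf k})^2$ and $(\hat{\mathbf k}\cdot X'\hat{\mathbf k})^2$, so
\begin{equation*}
I_n(M)\le I_n(X)\cos^2\varphi+I_n(X')\sin^2\varphi.
\end{equation*}
For $n\ge2$, equality requires $X'=\pm X$ or $\sin2\varphi=0$. In either case $M$ is real up to a phase.

All real states have the same $I_2$, as is known from $d$-wave pairing of fermions~\cite{mermin}, so we need the higher moments. Up to a positive factor, $I_n(X)$ is the moment of order $2n$ of $\mathbf g\cdot X\mathbf g$, where $\mathbf g$ is a standard Gaussian vector. It is a polynomial with positive coefficients in the cumulants $2^{j-1}(j-1)!\tr X^j$. The Cayley-Hamilton theorem gives, for $j\ge3$,
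\begin{equation*}
\tr X^j=\tfrac12\tr X^2\,\tr X^{j-2}+\tfrac13\tr X^3\,\tr X^{j-3}.
\end{equation*}
Since $I_n$ is even in $X$ and $\tr X^2$ is fixed, $I_n$ is a polynomial in $(\tr X^3)^2$ with nonnegative coefficients. It is not constant for $n=3$. The discriminant of the characteristic polynomial of $X$ is $\frac12(\tr X^2)^3-3(\tr X^3)^2\ge0$. Thus $(\tr X^3)^2$ is largest exactly when two eigenvalues coincide, that is, when $X$ is a rotation of $\pm T$.

\begin{thebibliography}{99}
\bibitem{chin} C. Chin, R. Grimm, P. Julienne, and E. Tiesinga, Rev. Mod. Phys. \textbf{82}, 1225 (2010).
\bibitem{cui} Y. Cui \textit{et al.}, Phys. Rev. Lett. \textbf{119}, 203402 (2017).
\bibitem{yao19} X.-C. Yao \textit{et al.}, Nat. Phys. \textbf{15}, 570 (2019).
\bibitem{rc09} L. Radzihovsky and S. Choi, Phys. Rev. Lett. \textbf{103}, 095302 (2009).
\bibitem{cr11} S. Choi and L. Radzihovsky, Phys. Rev. A \textbf{84}, 043612 (2011).
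\bibitem{zzy} P. Zhang, S. Zhang, and Z. Yu, Phys. Rev. A \textbf{95}, 043609 (2017), arXiv:1605.05653.
\bibitem{yqz} J. Yao, R. Qi, and P. Zhang, arXiv:1711.07181.
\bibitem{lpl} Z. Li, J.-S. Pan, and W. V. Liu, Chin. Phys. B \textbf{30}, 066703 (2021), arXiv:2001.04331. Our comparisons refer to the arXiv version.
\bibitem{ff} P. Fulde and R. A. Ferrell, Phys. Rev. \textbf{135}, A550 (1964).
\bibitem{lo} A. I. Larkin and Yu. N. Ovchinnikov, Sov. Phys. JETP \textbf{20}, 762 (1965).
\bibitem{holmvall} P. Holmvall, M. Fogelstr\"om, T. L\"ofwander, and A. B. Vorontsov, Phys. Rev. Research \textbf{2}, 013104 (2020), arXiv:1906.04793.
\bibitem{meyer} R. B. Meyer, Phys. Rev. Lett. \textbf{22}, 918 (1969).
\bibitem{hls} R. M. Hornreich, M. Luban, and S. Shtrikman, Phys. Rev. Lett. \textbf{35}, 1678 (1975).
\bibitem{song} J. L. Song, G. W. Semenoff, and F. Zhou, Phys. Rev. Lett. \textbf{98}, 160408 (2007).
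\bibitem{turner} A. M. Turner, R. Barnett, E. Demler, and A. Vishwanath, Phys. Rev. Lett. \textbf{98}, 190404 (2007).
\bibitem{longa} L. Longa, D. Monselesan, and H.-R. Trebin, Liq. Cryst. \textbf{2}, 769 (1987).
\bibitem{nirenberg} L. Nirenberg, Ann. Scuola Norm. Sup. Pisa \textbf{13}, 115 (1959).
\bibitem{mermin} N. D. Mermin, Phys. Rev. A \textbf{9}, 868 (1974).
\end{thebibliography}

\end{document}
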